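# Sharp transference and large deviations for flip processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Transference Theorem of Garbe, Hladký, Šileikis and Skerman says that a flip process on $n$ vertices follows a deterministic graphon trajectory. We prove a sample-path large deviation principle for flip processes of every order, solving a problem posed by those authors. It gives the exact exponential rate at which transference fails. We also improve the error in the Transference Theorem from $n^{-1/3}$ to the optimal $n^{-1/2}$, show that its logarithmic time horizon cannot be extended in general, and determine the exponential exit time from an interior, asymptotically stable fixed point.

## 1. Introduction

### 1.1 Setting and previous results

Fix $k\ge2$ and put $m=\binom k2$. A *rule* is a stochastic matrix $R=(R_{F,H})$ indexed by the graphs on $[k]$. It is *nontrivial* if it is not the identity. In one step of the *flip process* $(G_i)$ on $[n]$, we choose a uniform ordered $k$-tuple of distinct vertices and replace the graph $F$ it induces by $H$ with probability $R_{F,H}$. We write $\mathbb P_G$ for the law of the process with $G_0=G$.

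Graphons are defined on $[0,1]^2$. The graphon $W_G$ represents $G$ on $n$ equal intervals $\Omega_1,\dots,\Omega_n$, called *cells*. The cut norm is $\|Z\|_\square=\sup_{B,B'}|\int_{B\times B'}Z|$. A *relabelling* is a measure-preserving bijection $\varphi$ of $[0,1]$. We put $W^\varphi(y,z)=W(\varphi(y),\varphi(z))$ and $\delta_\square(U,W)=\inf_\varphi\|U^\varphi-W\|_\square$.

Garbe, Hladký, Šileikis and Skerman [1] attach to each rule a flow $\Phi^t$ on graphons. Put
$$\mathrm{Err}_T=\max_{0\le i\le Tn^2}\big\|W_{G_i}-\Phi^{i/n^2}W_{G_0}\big\|_\square .$$
Their Transference Theorem [1, Theorem 5.1] gives, with constants depending on $k$,
$$\mathbb P_G(\mathrm{Err}_T\ge\varepsilon)\le \frac{CTe^{CT}}{\varepsilon}\exp\big((2\ln 2)n-c\,\varepsilon^3n^2e^{-CT}\big).\tag{1}$$
For fixed $T$ this bounds the error by $O(n^{-1/3})$. The later papers [2, 3] use this theorem, and I know of no improvement of it. Three questions about it are raised in [1].

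* Is there a large deviation theory for flip processes (§6.14)?
* Can the range $T=O(\log n)$ be extended (Remark 5.3)?
* Does the process stay near a stable fixed point for $e^{\Theta(n^2)}$ steps (§6.9)?

The known sample-path large deviation principles (LDPs) concern other dynamics. Braunsteins, den Hollander and Mandjes [4] treat edges that switch independently, which is a continuous-time version of $k=2$. They name dependent switches as a challenging extension. Bhamidi, Budhiraja and Ray [5] treat independent edges with fast, inhomogeneous rates. In [6] the deviations are driven by vertex types.

### 1.2 The rate function

A *transition* is a pair $(F,H)$ with $R_{F,H}>0$. Let $X$ be the disjoint union of copies of $[0,1]^k$, one *sheet* for each transition, each with Lebesgue measure. A graphon $W$ defines a probability density on $X$:
$$\mu_W(x,F,H)=R_{F,H}\prod_{ab\in F}W(x_a,x_b)\prod_{ab\notin F}\big(1-W(x_a,x_b)\big).\tag{2}$$
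Let $F_{ab}\in\{0,1\}$ indicate whether $ab\in F$. For $q\in L^1(X)$ define the symmetric function
$$Aq(y,z)=\sum_{(F,H)}\sum_{a\ne b}(H_{ab}-F_{ab})\int q(x,F,H)\Big|_{x_a=y,\,x_b=z}\prod_{c\ne a,b}dx_c ,$$
where the inner sum is over ordered pairs. Then $\|Aq\|_1\le2m\|q\|_1$. The velocity operator of [1] is $V(W)=A\mu_W$, and $\Phi$ is the flow of $\dot W=V(W)$.

A *path* is a cut-norm continuous family of graphons $(W_t)_{0\le t\le T}$. Dyadic averaging provides a jointly measurable version of it. A *control* for the path is a jointly measurable family of probability densities $q_t$ on $X$ such that
$$W_t=W_0+\int_0^tAq_s\,ds\qquad(0\le t\le T).$$
Its *cost* is $\int_0^TD(q_t\|\mu_{W_t})\,dt$, where $D(q\|\mu)=\int q\log(q/\mu)$. Define $I_T(W)$ as the infimum of the costs of all controls, with $\inf\emptyset=\infty$.

For paths put
$$d(U,W)=\sup_t\|U_t-W_t\|_\square,\qquad \tilde d(U,W)=\inf_\varphi d(U^\varphi,W).$$
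The same relabelling is used at all times. Open, closed and compact sets of paths refer to the pseudometric $\tilde d$. Let $Y^n$ be the path that interpolates linearly between the values $Y^n_{i/n^2}=W_{G_i}$.

A graphon or path is *interior* if all its values lie in $[\eta,1-\eta]$ for some $\eta>0$. A graphon $U$ is *nondegenerate* if $\Phi^tU$ is interior for every $t>0$. The following are nondegenerate.

* Every interior graphon, for every rule, by (6) below.
* Every graphon, if for each $F$ the rule toggles the pair $12$ with probability at least $p>0$. Indeed, then $p(1-W)-2mW\le V(W)\le2m(1-W)-pW$.
* The graphon $U\equiv1$ for the triangle removal rule, since $\Phi^tU\equiv(1+12t)^{-1/2}$.

### 1.3 New results

Maxima over $G$ range over all graphs on $[n]$.

**Theorem 1 (large deviations).** *Fix any rule and any $T>0$.*

*(a) $I_T$ is lower semicontinuous and has compact sublevel sets.*

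*(b) For every closed set $\mathcal C$ and every open set $\mathcal O$ of paths,*
$$\limsup_{n\to\infty}\frac1{n^2}\log\max_G\mathbb P_G(Y^n\in\mathcal C)\le-\inf_{\mathcal C}I_T,$$
$$\liminf_{n\to\infty}\frac1{n^2}\log\max_G\mathbb P_G(Y^n\in\mathcal O)\ge-\inf_{\mathcal O}I_T .$$

*(c) Let $G^n$ be graphs on $[n]$ with $\delta_\square(W_{G^n},U)\to0$. Put $I^U_T(W)=I_T(W)$ if $\delta_\square(W_0,U)=0$, and $I_T^U(W)=\infty$ otherwise. The upper bound in (b) holds with $\mathbb P_{G^n}$ and $I_T^U$ in place of $\max_G\mathbb P_G$ and $I_T$. If $U$ is nondegenerate, so does the lower bound. Without that hypothesis the lower bound can fail.*

**Theorem 2 (sharp transference).**

*(a) There is $C=C(k)$ such that for all rules, all $n\ge k$, all $G$ and all $T,\varepsilon>0$,*
$$\mathbb P_G(\mathrm{Err}_T\ge\varepsilon)\le\exp\Big(2n-\frac{\varepsilon^2n^2}{CTe^{CT}}\Big).$$

*(b) Fix a rule and $T$. Put $\Delta(W)=\sup_t\|W_t-\Phi^tW_0\|_\square$ and $J(\varepsilon)=\inf\{I_T(W):\Delta(W)\ge\varepsilon\}$. Whenever $J(\varepsilon+)=J(\varepsilon)$, and hence for all but countably many $\varepsilon>0$,*
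$$\lim_{n\to\infty}\frac1{n^2}\log\max_G\mathbb P_G(\mathrm{Err}_T\ge\varepsilon)=-J(\varepsilon).$$

*(c) Fix a nontrivial rule and $T$. Then $J(\varepsilon)=\Theta(\varepsilon^2)$ as $\varepsilon\to0$. Also, there is $c>0$ such that for each large $n$ some initial graph has $\mathrm{Err}_T\ge cn^{-1/2}$ with probability one.*

*(d) There are a rule of order $3$, constants $C,c>0$ and, for each large $n$, a graph $G$ such that every deterministic sequence of graphons $(U_i)$ satisfies*
$$\mathbb P_G\Big(\max_{i\le Cn^2\log n}\|W_{G_i}-U_i\|_\square\ge\tfrac18\Big)\ge c .$$

Call an interior fixed point $S$ of $\Phi$ a *sink* if, for some $\rho_0\in(0,\frac12]$,
$$\sup\{\delta_\square(\Phi^tW,S):\delta_\square(W,S)\le\rho_0\}\to0\qquad(t\to\infty).$$
For example, $S\equiv\frac12$ is a sink of the complementing rule. For $0<\rho<\rho_0$ put
$$\tau_\rho=\min\{i:\delta_\square(W_{G_i},S)\ge\rho\},$$
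$$\mathcal V(\rho)=\inf\{I_T(W):T>0,\ W_0=S,\ \delta_\square(W_T,S)\ge\rho\}.$$

**Theorem 3 (exit time).** *Let $S$ be a sink and $0<\rho<\rho_0$. Then $0<\mathcal V(\rho)<\infty$. If $\delta_\square(W_{G^n},S)\to0$, then for every $\theta>0$,*
$$\mathbb P_{G^n}\Big(e^{(\mathcal V(\rho)-\theta)n^2}\le\tau_\rho\le e^{(\mathcal V(\rho+)+\theta)n^2}\Big)\to1 .$$
*In particular, $n^{-2}\log\tau_\rho\to\mathcal V(\rho)$ in probability for all but countably many $\rho$.*

Theorems 1 and 2(d) answer the first two questions above. Theorem 3 answers the third for sinks and identifies the exponent. It does not cover every "stable destination" of [1], since those may take the values $0$ and $1$ and are only required to attract pointwise in the cut norm.

### 1.4 Tools and credit

Averaging over a partition is a contraction in the cut norm. We also use three known facts.

* **(F1)** (Weak regularity; see [7, Chapter 9].) Given $\epsilon$ and $M$, there is $M'$ with the following property. For any graphon, any partition into $M$ sets of equal measure has a refinement into $M'$ sets of equal measure, such that averaging over it changes the graphon by at most $\epsilon$ in cut norm. Further refinement at most doubles this error.
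* **(F2)** Graphons are complete in the cut norm [1, Lemma 3.2].
* **(F3)** If graphs of order tending to infinity converge to $W$ in $\delta_\square$, their vertices can be permuted so that they converge to $W$ in cut norm [7, Theorem 11.59]. By sampling, every graphon is such a limit of graphs on $[n]$, $n=1,2,\dots$.

Several ideas come from earlier work.

* The martingale and Grönwall argument of Section 2 is in the style of Warnke [8].
* The upper bound uses the entropy method of Dupuis and Ellis [9]. Its treatment of relabellings is inspired by Chatterjee and Varadhan [10].
* Rate functions in flux form, and the difficulties caused by vanishing rates, are familiar in finite dimensions [11, 12].
* Section 6 follows the scheme of Freidlin and Wentzell [13].

The main new difficulty is the lower bound. Controls are only $L\log L$ functions, and the initial graphon is only measurable, so approximating a control can push the path outside $[0,1]$. Section 4 deals with this.

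## 2. Tilted processes and concentration

Constants never depend on $n$ or on the initial graph. Telescoping the product (2) gives
$$\|\mu_U-\mu_W\|_1\le2m\|U-W\|_1 .\tag{3}$$
If $f$ is the indicator of a product set $B_1\times\dots\times B_k$ in one sheet, it also gives
$$\Big|\int f(\mu_U-\mu_W)\Big|\le m\|U-W\|_\square .\tag{4}$$
To see this, take the term containing $(U-W)(x_a,x_b)$ and fix the other variables. The remaining factors have the form $f_1(x_a)f_2(x_b)$ with $0\le f_1,f_2\le1$.

Such indicators span a dense subspace of $L^1(X)$, and $0\le\mu_W\le1$. Hence
$$W\mapsto\int f\mu_W\ \text{ is cut-norm continuous for each }f\in L^1(X).\tag{5}$$

A *tilt* is a measurable function $r:X\to[1/K,K]$, for some $K\ge 1$. It is *simple* if on each sheet it is constant on the boxes of a finite grid. Put
$$\mu^r_W=\frac{r\mu_W}{\int r\mu_W},\qquad V_r(W)=A\mu_W^r,$$
$$g_r(W)=D(\mu_W^r\|\mu_W)=\int\mu_W^r\log r-\log\int r\mu_W .$$

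**Lemma 4.**

*(i) $V_r(W)$ and $g_r(W)$ are Lipschitz in $(r,W)$ for the $L^1$ norms, with a constant depending only on $k$ and $K$.*

*(ii) For a fixed simple $r$, they are Lipschitz in $W$ for the cut norm.*

*(iii) From each initial graphon, $\dot W=V_r(W)$ has a unique graphon-valued solution on $[0,\infty)$.*

*Proof.* The denominator $\int r\mu_W$ is at least $1/K$, so (i) follows from (3). For (ii), each of $\int r\mu_W$, $\int (r\log r)\mu_W$ and $\int_{B\times B'}A(r\mu_W)$ is a linear combination of integrals as in (4). The number of terms and their coefficients are bounded independently of $B,B'$.

For (iii), put $c=2mK^2$. We have $\mu_W^r\le K^2\mu_W$. Negative terms of $V_r(W)(y,z)$ have $ab\in F$, so they carry the factor $W(y,z)$. Positive terms carry $1-W(y,z)$. Hence $-cW\le V_r(W)\le c(1-W)$, and $\Psi(W)=W+V_r(W)/c$ is a graphon. The equation is equivalent to
$$W_t=e^{-ct}W_0+\int_0^tce^{-c(t-s)}\Psi(W_s)\,ds .$$
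Picard iteration of this equation stays among graphons and converges in $L^1$ by (i). Grönwall's inequality gives uniqueness. ∎

For $r\equiv1$, the last formula gives
$$\Phi^tW\ge e^{-2mt}W,\qquad1-\Phi^tW\ge e^{-2mt}(1-W).\tag{6}$$
The iteration shows that $\Phi^t$ commutes with relabellings and preserves step graphons on any given partition. By (ii) and Grönwall's inequality, for some $L=L(k)$,
$$\|\Phi^tU-\Phi^tW\|_\square\le e^{Lt}\|U-W\|_\square .\tag{7}$$

Let $\nu_G$ be $\mu_{W_G}$ conditioned on $x_1,\dots,x_k$ lying in distinct cells. Then
$$\|\nu_G-\mu_{W_G}\|_1\le2m/n,\qquad\text{and }\ \nu_G\le2\ \text{ if }n\ge2m.\tag{8}$$
A step of the flip process can be performed by sampling $\xi=(x,F,H)$ from $\nu_G$ and placing $H$ on the vertices whose cells contain $x_1,\dots,x_k$. A step changes $W_G$ by at most $2m/n^2$ in $L^1$.

Let $\mathsf E_n$ denote averaging over products of cells. If $\xi$ is instead sampled from a density $q\ll\nu_G$, the definition of $A$ shows that the resulting graph $G'$ satisfies
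$$\mathbb E[W_{G'}-W_G]=n^{-2}\,\mathsf E_nAq.\tag{9}$$
The *$r$-tilted process* samples $\xi$ from $r\nu_G/\int r\nu_G$ at each step.

**Lemma 5.** *Let $r$ be simple and let $\dot W=V_r(W)$ on $[0,T]$. Put $\omega_n=\sup_t\|W_t-\mathsf E_nW_t\|_\square$. There is $L=L(k,r)$ such that, for every $s>0$, the $r$-tilted process satisfies*
$$\max_{i\le Tn^2}\|W_{G_i}-W_{i/n^2}\|_\square\le e^{LT}\big(\|W_{G_0}-W_0\|_\square+\omega_n+s+LT/n\big)$$
*with probability at least $1-2\cdot4^n\exp(-s^2n^2/(32m^2T))$. Moreover, $\omega_n\to0$ for fixed $W$.*

*Proof.* Let $M_i$ be the martingale part of $W_{G_i}-W_{G_0}$. By (8) and (9), the drift at step $j$ is $n^{-2}\mathsf E_nV_r(W_{G_j})+O(n^{-3})$ in $L^1$. By Lemma 4(i),
$$W_{(j+1)/n^2}-W_{j/n^2}=n^{-2}V_r(W_{j/n^2})+O(n^{-4}).$$
Apply $\mathsf E_n$ to this identity, subtract, and sum over $j<i$. With $e_i=\|W_{G_i}-W_{i/n^2}\|_\square$, Lemma 4(ii) gives
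$$e_i\le e_0+\omega_n+\|M_i\|_\square+\frac{LT}n+\frac L{n^2}\sum_{j<i}e_j .$$

The cut norm of $M_i$ is attained on one of the $4^n$ rectangles whose sides are unions of cells. The integral of $M_i$ over such a rectangle is a martingale with increments of absolute value at most $4m/n^2$. The maximal Azuma–Hoeffding inequality and a union bound give $\max_i\|M_i\|_\square\le s$ with the stated probability. The discrete Grönwall inequality now gives the bound.

Finally, $\mathsf E_nW_t\to W_t$ for each $t$. The convergence is uniform because the $\mathsf E_n$ are contractions and the path has compact image. ∎

**Proof of Theorem 2(a).** Apply Lemma 5 with $r\equiv1$, $W_0=W_G$ and $s=\varepsilon e^{-LT}/2$. Here $\omega_n=0$. The claim is trivial unless $\varepsilon^2\ge2CTe^{CT}/n$. For large $C=C(k)$, this inequality implies $LT/n<s$. Hence
$$\mathbb P_G(\mathrm{Err}_T\ge\varepsilon)\le2\cdot4^n\exp\Big(-\frac{\varepsilon^2n^2}{128m^2Te^{2LT}}\Big).$$
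Since $2\cdot4^n\le e^{2n}$, the claim follows. ∎

## 3. The upper bound

Let $\mathcal K$ be the set of paths that are $2m$-Lipschitz in the cut norm. It contains $Y^n$ and every path with $I_T<\infty$.

**Lemma 6.** *$\mathcal K$ is compact.*

*Proof.* We run the Lovász–Szegedy compactness argument [7, §9.3] at many times at once. Let $W^j\in\mathcal K$, and let $t_1,t_2,\dots$ be dense in $[0,T]$.

By (F1), there are integers $N_l$ and, for each $j$, successively finer partitions $\mathcal P^j_l$ into $N_l$ sets of equal measure, such that averaging $W^j_{t_i}$ over $\mathcal P_l^j$ changes it by at most $1/l$ in cut norm whenever $i\le l$. Relabel $W^j$ so that $\mathcal P^j_l$ consists of intervals for all $l\le j$.

Pass to a subsequence on which, for all $i$ and $l$, these averages converge to a step graphon $U_{i,l}$. For fixed $i$, the sequence $(U_{i,l})_l$ is a bounded martingale. It converges in $L^1$ to a graphon $U_i$, and therefore $\|W^j_{t_i}-U_i\|_\square\to0$. The map $t_i\mapsto U_i$ is $2m$-Lipschitz, so by (F2) it extends to a path in $\mathcal K$. Equicontinuity makes the convergence uniform in $t$. ∎

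**Lemma 7.** *Let $W$ be a path. Let $q^j_t$ and $\nu^j_t\le2$ be jointly measurable families of probability densities on $X$. Suppose that:*

* *for each bounded $f$ and almost every $t$, we have $\int f\nu_t^j\to\int f\mu_{W_t}$;*
* *for each $t$, we have $\int_0^tAq^j_s\,ds\to W_t-W_0$ in cut norm.*

*Then $I_T(W)\le\liminf_j\int_0^TD(q_t^j\|\nu_t^j)\,dt$.*

*Proof.* We may assume that the integrals converge to some $c<\infty$. Since $\nu^j\le2$, the numbers $\iint q^j\log q^j$ are bounded above. Thus $(q^j)$ is uniformly integrable, and a subsequence converges weakly in $L^1([0,T]\times X)$ to some $q\ge0$.

Testing against functions of $t$ shows that $\int q_t=1$ for almost every $t$. The map $q\mapsto\int_{B\times B'}\int_0^tAq_s\,ds$ is a bounded linear functional, so $q$ is a control for $W$. For bounded $f$ on $[0,T]\times X$,
$$\iint\big(fq-(e^f-1)\mu_{W_t}\big)=\lim_j\iint\big(fq^j-(e^f-1)\nu^j\big)\le c,$$
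by the variational formula for relative entropy. By the same formula, the supremum of the left side over $f$ is the cost of $q$. ∎

**Proof of Theorem 1(a).** Suppose $\tilde d(W^j,W)\to0$. Relabelling preserves $I_T$, so we may assume $d(W^j,W)\to0$. Apply Lemma 7 to nearly optimal controls for $W^j$, with $\nu^j_t=\mu_{W^j_t}$, using (5). This proves lower semicontinuity. The sublevel sets are closed subsets of $\mathcal K$, so they are compact. ∎

**Lemma 8.** *If $c<I_T(W)$, there is $\delta>0$ such that $\max_G\mathbb P_G(\tilde d(Y^n,W)<\delta)\le e^{-cn^2}$ for all large $n$.*

*Proof.* Fix $c<c'<I_T(W)$. We first show that for some $\delta>0$, all large $n$, and all $G$ and $\varphi$,
$$\mathbb P_G\big(d((Y^n)^\varphi,W)<5\delta\big)\le e^{-c'n^2}.\tag{10}$$
Suppose not. Then there are $n=n_j\to\infty$, initial graphs, and relabellings $\varphi_j$ for which the event $\mathcal E_j=\{d((Y^n)^{\varphi_j},W)<1/j\}$ has probability greater than $e^{-c'n^2}$. Formulas (8) and (9) hold for any cells of equal measure. We may therefore use the cells $\varphi_j^{-1}(\Omega_v)$ and omit $\varphi_j$.

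Let $\xi_i$, for $0\le i<\lceil Tn^2\rceil$, be the samples that drive the process. Let $\mathbb Q$ be their law conditioned on $\mathcal E_j$. Write $\bar q_i$ for the density of $\xi_i$ under $\mathbb Q$, and put $\bar\nu_i=\mathbb E_{\mathbb Q}\nu_{G_i}$. The chain rule and the joint convexity of relative entropy give
$$c'n^2\ge-\log\mathbb P(\mathcal E_j)=\sum_i\mathbb E_{\mathbb Q}D\big(\mathbb Q(\xi_i\in\cdot\mid\xi_0,\dots,\xi_{i-1})\,\big\|\,\nu_{G_i}\big)\ge\sum_iD(\bar q_i\|\bar\nu_i).$$

Put $q_t^j=\bar q_{\lfloor tn^2\rfloor}$ and $\nu_t^j=\bar\nu_{\lfloor tn^2\rfloor}$. Under $\mathbb Q$, almost surely
$$\|W_{G_{\lfloor tn^2\rfloor}}-W_t\|_\square\le1/j+2m/n^2 .$$
So (5) and (8) give the first hypothesis of Lemma 7.

The event $\mathcal E_j$ depends on the sampled points only through their cells. Hence $\bar q_i$ is constant on products of cells, and $\mathsf E_nA\bar q_i=A\bar q_i$. By (9),
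$$\int_0^tAq^j_s\,ds=\mathbb E_{\mathbb Q}Y^n_t-Y_0^n\to W_t-W_0 .$$
Lemma 7 now gives $I_T(W)\le c'$, a contradiction. This proves (10).

It remains to take a union bound over $\varphi$. Choose a path $W'$ of step graphons on one finite partition $P_1,\dots,P_M$, with $d(W,W')<\delta$. For each outcome of $Y^n$, the number $d((Y^n)^\varphi,W')$ depends on $\varphi$ only through the probability vector
$$\big(|\varphi^{-1}(\Omega_v)\cap P_l|\big)_{v,l}\in\mathbb R^{nM}.$$
It is $2$-Lipschitz in this vector for the $\ell^1$ norm, because the cut norm of a step function is attained on unions of steps.

Choose a set $\Pi_n$ of relabellings whose vectors form a maximal $\delta$-separated subset of all such vectors. The volume bound gives $|\Pi_n|\le(1+2/\delta)^{nM}=e^{O(n)}$. If $\tilde d(Y^n,W)<\delta$, then $d((Y^n)^\psi,W)<5\delta$ for some $\psi\in\Pi_n$. Summing (10) over $\Pi_n$ proves the lemma. ∎

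**Upper bounds in Theorem 1(b) and (c).** Given $c<\inf_{\mathcal C}I_T$, cover the compact set $\mathcal C\cap\mathcal K$ by finitely many balls from Lemma 8. This gives (b). The same argument gives (c), with one addition. If $\delta_\square(W_0,U)>0$, then a small ball around $W$ has $\mathbb P_{G^n}$-probability zero for large $n$. ∎

## 4. The lower bound

For a path $W$, let $\Lambda(W)$ be the infimum of the numbers $c$ with the following property. For every $\delta>0$ there is $\sigma>0$ such that, for all large $n$,
$$\|W_G-W_0\|_\square<\sigma\quad\Longrightarrow\quad\mathbb P_G\big(d(Y^n,W)<\delta\big)\ge e^{-cn^2}.$$
This quantity has two basic properties.

* **(P1)** If $d(W^j,W)\to0$ and $W_0^j=W_0$ for all $j$, then $\Lambda(W)\le\liminf_j\Lambda(W^j)$.
* **(P2)** If $W$ is the concatenation of $W'$ and $W''$, then $\Lambda(W)\le\Lambda(W')+\Lambda(W'')$.

Property (P1) is immediate. For (P2), first choose $\sigma''$ for $W''$ with tolerance $\delta/2$. Then choose $\sigma$ for $W'$ with tolerance $\min(\delta,\sigma'')/2$, and use the Markov property. Rounding the junction time to a multiple of $n^{-2}$ changes distances by $O(n^{-2})$.

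**Proposition 9.** *Every interior path satisfies $\Lambda(W)\le I_T(W)$.*

*Proof.* **Step 1: simple tilts.** Suppose that $\dot W=V_r(W)$ with $r$ simple. We show that $\Lambda(W)\le\int_0^Tg_r(W_t)\,dt$.

Let $\mathbb Q$ be the law of the first $\lceil Tn^2\rceil$ samples of the $r$-tilted process, started from a graph $G$ with $\|W_G-W_0\|_\square<\sigma$. Then
$$\log\frac{d\mathbb Q}{d\mathbb P_G}=\sum_i\Big(\log r(\xi_i)-\log\int r\nu_{G_i}\Big).$$
The summands are bounded. By (8), their conditional means under $\mathbb Q$ are $g_r(W_{G_i})+O(1/n)$.

Apply Lemma 5 with $s=n^{-1/4}$, Lemma 4(ii), and Chebyshev's inequality for the martingale part of this sum. For large $n$, uniformly in $G$, with $\mathbb Q$-probability at least $1/2$ we have both
$$d(Y^n,W)\le C\sigma\qquad\text{and}\qquad\log\frac{d\mathbb Q}{d\mathbb P_G}\le n^2\Big(\int_0^Tg_r(W_t)\,dt+C\sigma\Big),$$
where $C$ does not depend on $\sigma$. This event therefore has $\mathbb P_G$-probability at least $\frac12\exp\big(-n^2(\int_0^T g_r(W_t)\,dt+C\sigma)\big)$. As $\sigma$ can be arbitrarily small, the claim follows.

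**Step 2: bounded tilts.** Suppose that $W$ has a control $q_t=r_t\mu_{W_t}$ with $1/K\le r_t\le K$. We show that $\Lambda(W)$ is at most the cost of $q$.

Let $r^j$ be the average of $r$ over the $j$th dyadic grid in $(t,x)$. Then $1/K\le r^j\le K$, and $r^j\to r$ in $L^1$. Use Lemma 4(iii) on successive time intervals to solve $\dot W^j_t=V_{r^j_t}(W^j_t)$ with $W_0^j=W_0$.

The path $W$ solves the same equation with $r$ in place of $r^j$. The $L^1$ Lipschitz constant in Lemma 4(i) does not depend on $j$. So Grönwall's inequality gives $\sup_t\|W^j_t-W_t\|_1\to0$. By Step 1, (P2) and Lemma 4(i),
$$\Lambda(W^j)\le\int_0^Tg_{r^j_t}(W^j_t)\,dt\to\int_0^Tg_{r_t}(W_t)\,dt .$$
The limit is the cost of $q$. Now apply (P1).

**Step 3: arbitrary controls.** Let $\eta\le W_t\le1-\eta$, and let $q$ be a control of finite cost. We use the following observation twice.

> (∗) Suppose that $q^j$ is a control for a path $W^j$ with values in $[\eta/2,1-\eta/2]$ and $W^j_0=W_0$. Suppose that $q^j\to q$ in $L^1$ and $\iint q^j\log q^j\le\iint q\log q$. Then $d(W^j,W)\to0$ and $\limsup_j\operatorname{cost}(q^j)\le\operatorname{cost}(q)$.

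Indeed, $\sup_t\|W_t^j-W_t\|_1\to0$, so $\log\mu_{W^j_t}\to\log\mu_{W_t}$ boundedly and in measure. It remains to note that
$$\operatorname{cost}(q^j)=\iint q^j\log q^j-\iint q^j\log\mu_{W^j_t}.$$

First average $q$ in time, over $j$ equal intervals. The resulting path is the polygonal interpolation of $W$, so its values stay in $[\eta,1-\eta]$. By Jensen's inequality, (∗) and (P1), it suffices to treat these controls.

On each piece, $Aq$ is a difference of two graphons divided by the length of the piece. In particular, $Aq$ is *bounded*. Subdividing further and using (P2), we may assume that
$$q_t=q,\qquad W_t=W_0+tAq,\qquad T\|Aq\|_\infty\le\eta/4 .$$

Now average in space. Let $u$ be the uniform probability density on $X$, and put
$$q^j=(1-1/j)\,\mathsf E_jq+u/j,$$
where $\mathsf E_j$ averages over boxes of side $1/j$ on each sheet. Since $A\mathsf E_jq=\mathsf E_jAq$, we have $T\|Aq^j\|_\infty\le\eta/2$ for large $j$. Thus $W^j_t=W_0+tAq^j$ has values in $[\eta/2,1-\eta/2]$.

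Both $q^j$ and $\mu_{W^j_t}$ are bounded above and away from zero. So Step 2 gives $\Lambda(W^j)\le\operatorname{cost}(q^j)$. Also $q^j\to q$ in $L^1$, and $\int q^j\log q^j\le\int q\log q$ by Jensen's inequality. Now (∗) and (P1) give $\Lambda(W)\le\operatorname{cost}(q)$. ∎

To move a general path into the interior, we mix it with a trajectory. Let $h(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

**Lemma 10.** *Let $W$ be a path, let $U$ be an interior graphon, and let $0<\lambda<1$. The path $W^\lambda_t=(1-\lambda)W_t+\lambda\Phi^tU$ is interior, and $I_T(W^\lambda)\le I_T(W)+mTh(\lambda)$.*

*Proof.* The path is interior by (6). If $q$ controls $W$, then $q^\lambda_t=(1-\lambda)q_t+\lambda\mu_{\Phi^tU}$ controls $W^\lambda$. By (2),
$$\mu_{W_t^\lambda}\ge(1-\lambda)^m\mu_{W_t}\qquad\text{and}\qquad\mu_{W_t^\lambda}\ge\lambda^m\mu_{\Phi^tU}.$$
Convexity of $D$ in its first argument gives
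$$D(q_t^\lambda\|\mu_{W_t^\lambda})\le(1-\lambda)\big(D(q_t\|\mu_{W_t})-m\log(1-\lambda)\big)-\lambda m\log\lambda .$$
Integrating over $t$ proves the lemma. ∎

**Proposition 11.** *If $W_0$ is nondegenerate, then $\Lambda(W)\le I_T(W)$.*

*Proof.* Assume $I_T(W)<\infty$. For $0<s<T$ put
$$\lambda=1-e^{-4ms},\qquad U=\lambda^{-1}\big(\Phi^sW_0-(1-\lambda)W_0\big).$$
By (6),
$$\lambda U\ge(1-e^{-2ms})\Phi^sW_0,\qquad\lambda(1-U)\ge(1-e^{-2ms})(1-\Phi^sW_0).$$
So $U$ is an interior graphon. The corresponding path $W^\lambda$ of Lemma 10 starts at $\Phi^sW_0$.

Let $\widehat W_t=\Phi^tW_0$ for $t\le s$, and $\widehat W_t=W^\lambda_{t-s}$ for $s\le t\le T$. The first piece has $\Lambda=0$, by Step 1 with $r\equiv1$; that step does not need the path to be interior. Hence (P2), Proposition 9 and Lemma 10 give
$$\Lambda(\widehat W)\le I_T(W)+mTh(\lambda).$$
Also $\widehat W_0=W_0$ and $d(\widehat W,W)\le\lambda+4ms$. Let $s\to0$ and use (P1). ∎

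**Lower bound in Theorem 1(b).** Let $W\in\mathcal O$, and apply Lemma 10 with $U\equiv\frac12$. For small $\lambda$ we have $W^\lambda\in\mathcal O$. By (F3), there are initial graphs converging to $W_0^\lambda$ in cut norm. By Proposition 9, the lower limit is at least $-I_T(W)-mTh(\lambda)$. Let $\lambda\to0$. ∎

**Lower bound in Theorem 1(c).** Let $W\in\mathcal O$ satisfy $\delta_\square(W_0,U)=0$. By (7), $\delta_\square(\Phi^tW_0,\Phi^tU)=0$. Constant upper and lower bounds survive cut-norm limits, so $W_0$ is nondegenerate. By (F3), we can permute the vertices of $G^n$ so that $\|W_{G^n}-W_0\|_\square\to0$. This does not change $\mathbb P_{G^n}(Y^n\in\mathcal O)$. Now apply Proposition 11. ∎

**The hypothesis in (c) cannot be dropped.** Let $R^*$ be the rule of order $3$ that fixes the edgeless graph and replaces every other graph by a triangle. From the edgeless graph, the process never moves.

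However, consider $W_t\equiv t$ on $[0,\frac12]$. Let $q$ equal $\frac14$ on one sheet of the form (single edge, triangle), $\frac34$ on the sheet (edgeless, edgeless), and $0$ elsewhere. Then $Aq\equiv1$, so $q$ controls $W$. Its cost is
$$\int_0^{1/2}\Big(\frac14\log\frac{1/4}{t(1-t)^2}+\frac34\log\frac{3/4}{(1-t)^3}\Big)dt<\infty .$$
So the lower bound fails for a small ball around $W$. This completes the proof of Theorem 1. ∎

## 5. The rest of Theorem 2

**Proof of (b).** The functional $\Delta$ is invariant under relabelling, and it is continuous by (7). Moreover,
$$\mathrm{Err}_T\le\Delta(Y^n)\le\mathrm{Err}_T+4m/n^2 .$$
Apply Theorem 1(b) to the closed set $\{\Delta\ge\varepsilon\}$ and to the open sets $\{\Delta>\varepsilon'\}$ with $\varepsilon'>\varepsilon$. The upper limit in question is at most $-J(\varepsilon)$, and the lower limit is at least $-J(\varepsilon+)$. Since $J$ is monotone, it has only countably many jumps. ∎

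**Proof of (c).** Comparing this lower limit with (a) gives $J(\varepsilon+)\ge\varepsilon^2/(CTe^{CT})$ for all $\varepsilon>0$. Hence $J(\varepsilon)=\Omega(\varepsilon^2)$.

For the matching bound, fix a transition $(F,H)$ and a pair $ab$ with $F_{ab}\ne H_{ab}$. Let $f=1$ on $[0,\frac12]$ and $f=-1$ elsewhere. Let $w=f(x_a)f(x_b)$ on the sheet $(F,H)$, and $w=0$ on the other sheets. Then $\int w=0$ and $Aw(y,z)=\pm2f(y)f(z)$.

For small $s>0$, the path $W_t=\Phi^t(\frac12)+stAw$ is interior, uniformly in $s$. It has the control $q_t=\mu_{\Phi^t(1/2)}+sw$, and $\|q_t-\mu_{W_t}\|_\infty=O(s)$. Since $D(q\|\mu)\le\int(q-\mu)^2/\mu$, the cost is $O(s^2)$. On the other hand, $\Delta(W)=sT/2$. Thus $J(\varepsilon)=O(\varepsilon^2)$.

For the last claim, let $G$ be a balanced blow-up of $F$ on $[n]$, and put $W=W_G$. As $W$ is $\{0,1\}$-valued, all terms of $V(W)$ at a given point have the same sign. So $\|V(W)\|_1\ge c_0:=R_{F,H}(2k)^{-k}$. By (3),
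$$\|\Phi^tW-W\|_1\ge c_0t-4m^3t^2 .$$
Fix a sufficiently small constant $t_0\le\min(T,1/(4m))$, and take $t=i/n^2\in[t_0/2,t_0]$. The right side is then at least a positive constant $c_1$.

By (6), $|\Phi^tW-W|\le\frac12$ pointwise. So $W$ is a pointwise nearest $\{0,1\}$-valued function to $\Phi^tW$. Therefore $Z=W_{G_i}-\Phi^tW$ satisfies $\|Z\|_1\ge c_1$ for every outcome of the process.

View $Z$ as an $n\times n$ matrix, and let $\epsilon_v$ be independent random signs. The Khintchine and Cauchy–Schwarz inequalities give
$$4\|Z\|_\square\ge\frac1{n^2}\,\mathbb E\sum_u\Big|\sum_vZ_{uv}\epsilon_v\Big|\ge\frac1{\sqrt3\,n^2}\sum_u\Big(\sum_vZ_{uv}^2\Big)^{1/2}\ge\frac{c_1}{\sqrt{3n}}.\qquad∎$$

**Proof of (d).** Run the rule $R^*$ from a graph with a single edge. Put $M=\binom n2$, and suppose the current graph has $pM$ edges.

The line graph of $K_n$ has Laplacian spectral gap $n$. So there are at least $nMp(1-p)$ pairs consisting of an edge and a non-edge that share a vertex. Each triple spanning one or two edges contains exactly two such pairs. Hence the next step adds an edge with probability at least
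$$\frac{nMp(1-p)}{2\binom n3}\ge p(1-p).$$

Let $\tau_-$ and $\tau_+$ be the first steps with $p\ge\frac14$ and $p\ge\frac34$ respectively. Edges are never deleted. Summing the expected waiting times over the possible edge counts gives
$$\mathbb E\tau_+=O(n^2\log n),\qquad\mathbb E(\tau_+-\tau_-)=O(n^2).$$
Choose $C$ and $K$ so that each of the events $\tau_+\le N:=Cn^2\log n$ and $\tau_+-\tau_-\le Kn^2$ has probability at least $\frac12$.

Say that *tracking* holds if $\|W_{G_i}-U_i\|_\square<\frac18$ for all $i\le N$. If $\int U_i<\frac12$ for all $i\le N$, then tracking fails whenever $\tau_+\le N$, and we are done. Otherwise, let $i^*$ be the first index with $\int U_{i^*}\ge\frac12$. Tracking forces $\tau_-\le i^*\le\tau_+$.

The time $\zeta$ of the first change is geometric with parameter $6/(n(n-1))$. It is independent of the pair $(\tau_--\zeta,\tau_+-\zeta)$. Condition on this pair, and suppose that $\tau_+-\tau_-\le Kn^2$. Tracking then confines $\zeta$ to a fixed interval of length at most $Kn^2$. For large $n$, it misses any such interval with probability at least $e^{-7K}$. So tracking fails with probability at least $e^{-7K}/2$. ∎

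## 6. The exit time

Fix a sink $S$. In this section, balls are $\delta_\square$-balls around $S$. By (3) and the inequalities of Pinsker, Cauchy–Schwarz and Grönwall, every path on $[0,\ell]$ satisfies
$$\sup_{t\le\ell}\|W_t-\Phi^tW_0\|_1\le2me^{4m^2\ell}\sqrt{2\ell\, I_\ell(W)}.\tag{11}$$

Some transition $(F,H)$ has $e(F)\ne e(H)$. Otherwise the flow would preserve $\int W$, and the graphon $S+\sigma$, for a small constant $\sigma>0$, could not converge to $S$. Fix such a transition.

We will need to join $S$ cheaply to nearby graphons. Lemma 12 does this for graphons that are close in $L^1$. Lemma 13 shows that the flow produces such graphons.

**Lemma 12.** *Every graphon $U$ can be reached from $S$ by a path of cost at most $\kappa(\|U-S\|_1)$, where $\kappa$ is a bounded nondecreasing function with $\kappa(0+)=0$.*

*Proof.* Write a bounded symmetric function as
$$Z(y,z)=c_0+f(y)+f(z)+Z^\circ(y,z),$$
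where $\int f=0$ and $Z^\circ$ has zero marginals. We realise each part as the image under $A$ of a function of integral zero.

* Choose $ab$ with $H_{ab}\ne F_{ab}$. The function $Z^\circ(x_a,x_b)$, supported on the sheet $(F,H)$, has image $\pm2Z^\circ$.
* Choose a vertex $v$ with $\deg_Hv\ne\deg_Fv$. The function $f(x_v)$, supported on that sheet, has image $(\deg_Hv-\deg_Fv)(f(y)+f(z))$.
* The indicator of a sheet $(F',H')$ has the constant image $2(e(H')-e(F'))$. This number is nonnegative if $F'$ is edgeless, nonpositive if $F'$ is complete, and nonzero for $(F,H)$. So it differs between some two sheets. The difference of their indicators has a nonzero constant image.

This gives a linear map $\Gamma$, bounded both in $L^1$ and in $L^\infty$, with $\int\Gamma Z=0$ and $A\Gamma Z=Z$.

The density $\mu_S$ is bounded away from zero. So we can fix $T_0$ such that
$$q=\mu_S+\Gamma(U-S)/T_0$$
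lies between $\frac12\mu_S$ and $\frac32\mu_S$ for every graphon $U$. Since $A\mu_S=0$, this $q$ controls the straight path from $S$ to $U$ on $[0,T_0]$.

At time $sT_0$, the reference density $\mu=\mu_{(1-s)S+sU}$ is at least $(1-s)^m\mu_S$. Hence $q/\mu\le\frac32(1-s)^{-m}$. Using also $D(q\|\mu)\le\int(q/\mu)(q-\mu)$ and (3), we get
$$D(q\|\mu)\le\min\Big\{\log\tfrac32-m\log(1-s),\ \ C(1-s)^{-m}\|U-S\|_1\Big\}.$$
The first bound is integrable over $s\in[0,1]$. Dominated convergence finishes the proof. ∎

**Lemma 13.** *For each $\sigma>0$ there is a positive integer $\ell$ such that $\inf_\varphi\|(\Phi^\ell W)^\varphi-S\|_1<\sigma$ whenever $\delta_\square(W,S)\le\rho_0$.*

*Proof.* Separate additions from deletions, and take out the factor belonging to the pair $ab$. This writes
$$V(W)=\alpha(W)(1-W)-\beta(W)W,\qquad\alpha(W),\beta(W)\ge0 .$$
Since $S$ is interior and the rule is nontrivial, $\alpha(S)+\beta(S)\ge\gamma$ for a constant $\gamma>0$.

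The integral $\int\alpha(U)\alpha(W)$ is a linear combination of integrals in $2k-2$ variables. In each of them, every pair of variables occurs in at most one factor, because the factor for the shared pair has been removed. The argument for (4) shows that this integral is Lipschitz in $U$ and in $W$ for the cut norm. Expanding the square gives
$$\|\alpha(U)-\alpha(W)\|_2^2\le C\|U-W\|_\square,$$
and the same holds for $\beta$.

Put $W_t=\Phi^tW$ and $Z_t=W_t-S$. Since $V(S)=0$,
$$\dot Z_t=-\big(\alpha(S)+\beta(S)\big)Z_t+\big(\alpha(W_t)-\alpha(S)\big)(1-W_t)-\big(\beta(W_t)-\beta(S)\big)W_t .$$
Variation of constants and (7) give
$$\|Z_t\|_1\le e^{-\gamma t}+Cte^{Lt/2}\|Z_0\|_\square^{1/2}.$$
Fix an integer $t$ with $e^{-\gamma t}<\sigma/2$. By the definition of a sink, we can first run the flow for a fixed integer time and then relabel, so that the second term is also less than $\sigma/2$. ∎

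**Proof of Theorem 3.**

*Finiteness.* One of the constant graphons $0$ and $1$ is at distance at least $\frac12$ from $S$. Lemma 12 gives $\mathcal V(\rho)<\infty$.

*Positivity.* By (7) and the definition of a sink, there is $\sigma\in(0,\rho/2)$ such that trajectories from the $\sigma$-ball never leave the $\rho/2$-ball. Choose $\ell$ so that $\Phi^\ell$ maps the $\sigma$-ball into the $\sigma/2$-ball.

By (11), there is $c>0$ such that a path of cost less than $c$ stays within $\sigma/2$ of the flow on every time interval of length at most $\ell$. If such a path starts at $S$, then by induction it lies in the $\sigma$-ball at all multiples of $\ell$. It therefore never reaches distance $\rho$. Hence $\mathcal V(\rho)\ge c$.

*Lower bound on $\tau_\rho$.* Fix $0<c<\mathcal V(\rho)$. Let $\mathcal C_T$ be the closed set of paths on $[0,T]$ that stay in the closed $\rho_0$-ball and satisfy $\delta_\square(W_T,S)\ge\rho$. We claim that $\inf_{\mathcal C_T}I_T\ge c$ for some integer $T$.

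Choose $\sigma$ with $c+\kappa(2\sigma)<\mathcal V(\rho)$. Take $\ell$ from Lemma 13, and put $T=N\ell$. Suppose that $W\in\mathcal C_T$ has a control of cost less than $c$. One of the $N$ consecutive intervals $[t,t+\ell]$ carries cost less than $c/N$. If $N$ is large, (11) gives $\|W_{t+\ell}-\Phi^\ell W_t\|_1<\sigma$.

After relabelling the whole path, we therefore have $\|W_{t+\ell}-S\|_1<2\sigma$. Replace the part before time $t+\ell$ by the path of Lemma 12. The result is a path from $S$ to distance at least $\rho$ with cost less than $\mathcal V(\rho)$. This contradiction proves the claim.

Theorem 2(a) and (7) give $\mathbb P_{G^n}(\tau_\rho\le Tn^2)\to0$. If $\tau_\rho=i>Tn^2$ and $n$ is large, then the last $Tn^2$ steps before time $i$ form a path in $\mathcal C_T$. By the Markov property and Theorem 1(b), uniformly in such $i$,
$$\mathbb P_{G^n}(\tau_\rho=i)\le\max_G\mathbb P_G(Y^n\in\mathcal C_T)\le e^{-(c-o(1))n^2}.$$
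Take $c>\mathcal V(\rho)-\theta$ and sum over $i\le e^{(\mathcal V(\rho)-\theta)n^2}$. This gives the lower bound.

*Upper bound on $\tau_\rho$.* Put $c=\mathcal V(\rho+)+\theta/2$. There is a path $W$ on some interval $[0,T]$ with $W_0=S$, $\delta_\square(W_T,S)>\rho$ and $I_T(W)<c$. By Proposition 11, for large $n$,
$$\mathbb P_G\big(\tau_\rho\le\lceil Tn^2\rceil\big)\ge e^{-cn^2}\tag{12}$$
whenever $W_G$ is sufficiently close to $S$ in cut norm. It follows that, for some $\sigma>0$ and all large $n$, (12) holds throughout the $\sigma$-ball. Otherwise a sequence of counterexamples would converge to $S$ in $\delta_\square$, and (F3) would give a contradiction.

By the definition of a sink and Theorem 2(a), there is an integer $\ell$ with the following property for large $n$. From any graph in the $\rho$-ball, the process is in the $\sigma$-ball after $\ell n^2$ steps with probability at least $\frac12$.

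Divide time into blocks of $\ell n^2+\lceil Tn^2\rceil$ steps. Given any past without an exit, the next block contains an exit with probability at least $\frac12e^{-cn^2}$. Therefore
$$\mathbb P_{G^n}\big(\tau_\rho>e^{(c+\theta/2)n^2}\big)\to0,$$
which is the upper bound. ∎

## References

Numbers of statements and sections in [1] refer to its arXiv version.

1. F. Garbe, J. Hladký, M. Šileikis, F. Skerman, *From flip processes to dynamical systems on graphons*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024), 2878–2922; arXiv:2201.12272.
2. P. Araújo, J. Hladký, E. K. Hng, M. Šileikis, *Prominent examples of flip processes*, arXiv:2206.03884.
3. E. K. Hng, *Characterization of flip process rules with the same trajectories*, arXiv:2305.19925.
4. P. Braunsteins, F. den Hollander, M. Mandjes, *A sample-path large deviation principle for dynamic Erdős–Rényi random graphs*, arXiv:2009.12848.
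5. S. Bhamidi, A. Budhiraja, S. Ray, *Large deviations for Markovian graphon processes and associated dynamical systems on networks*, arXiv:2506.08333.
6. P. Braunsteins, F. den Hollander, M. Mandjes, *Graphon-valued processes with vertex-level fluctuations*, arXiv:2209.01544.
7. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
8. L. Warnke, *On Wormald's differential equation method*, arXiv:1905.08928.
9. P. Dupuis, R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.
10. S. Chatterjee, S. R. S. Varadhan, *The large deviation principle for the Erdős–Rényi random graph*, European J. Combin. 32 (2011), 1000–1017.
11. R. I. A. Patterson, D. R. M. Renger, *Large deviations of reaction fluxes*, arXiv:1802.02512.
12. A. Agazzi, L. Andreis, R. I. A. Patterson, D. R. M. Renger, *Large deviations for Markov jump processes with uniformly diminishing rates*, arXiv:2102.13040.
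13. M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
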